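\documentclass[twoside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Convergence Rate for Ordinal Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\citet{arias} showed that an embedding which respects all quadruple distance comparisons on an $\eps$-dense sample of a Euclidean domain is within $O(\eps)$ of a similarity. We give a short, self-contained proof of this theorem. The proof uses only triple comparisons, for which the rate $O(\eps)$ appears to be new, and it gives an explicit constant with no assumption on the boundary of the domain.
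\end{abstract}

\section{Introduction} \label{sec:intro}

In ordinal embedding, one has to recover points $x_1,\dots,x_n\in\bbR^d$ knowing only how their distances compare. A quadruple comparison tells whether $\|x_i-x_j\|<\|x_k-x_\ell\|$, and a triple comparison is the special case $k=i$. A configuration that agrees with all quadruple comparisons defines a map $\phi$ on the sample which is {\em isotonic}:
\begin{equation} \label{isotonic}
\|x-y\|<\|x'-y'\| \ \Rightarrow\ \|\phi(x)-\phi(y)\|\le\|\phi(x')-\phi(y')\|.
\end{equation}
If it agrees with all triple comparisons, the map is {\em weakly isotonic}:
\begin{equation} \label{weak}
\|x-y\|<\|x-z\| \ \Rightarrow\ \|\phi(x)-\phi(y)\|\le\|\phi(x)-\phi(z)\|.
\end{equation}
Similarities have both properties. The question is how far from a similarity $\phi$ can be when every point of a domain $U$ lies within $\eps$ of the sample.

The problem was studied in the continuum by \citet{shepard}, and \citet{klein} proved consistency for quadruple comparisons. \citet{arias} extended consistency to triple comparisons and, in his Theorem~3, obtained the rate $O(\eps)$ for quadruple comparisons. His is the only proof of that rate in general dimension that we know of. It relies on a perturbation theory for regular simplexes, on the stability theorems of \citet{vestfrid} and \citet{alestalo}, and on a covering argument that glues local isometries together. For triple comparisons, he reports the rate $O(\sqrt\eps)$ under a regularity condition on $U$, and \citet{ellenberg} obtain $O(\eps\log(1/\eps))$ in dimension one.

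Our contribution is a proof of the rate $O(\eps)$ that uses only linear algebra and one comparison of volumes. Since it assumes only \eqref{weak}, it also improves the two bounds just quoted, and the consistency theorems follow from it. There are three simplifications.
\begin{itemize}
\item We need no preliminary Lipschitz bound on $\phi$, from above or below. All errors are expressed in terms of the oscillation $\omega$ of $\phi$ at scale $\eps$, and $\omega$ is bounded afterwards.
\item Approximate preservation of midpoints follows from the fact that $d+1$ vectors in $\bbR^d$ cannot be nearly orthogonal. This replaces the analysis of perturbed simplexes.
\item We work on a single ball. Any other point is then located with one bisecting hyperplane, so there is nothing to glue.
\end{itemize}

Several ingredients come from earlier work. The route from midpoints to affine maps to similarities is that of \citet{klein} and \citet{arias}. From the latter we also take nearest-neighbor interpolation and the chain of points with growing gaps (his Lemma~4), which we need only with a bounded number of links. The configuration $p\pm u_i$ of Lemma~\ref{lem:midpoint} is used by \citet[Sec~3]{coda} to prove exact midpoint preservation on the sphere. Bounding a function by its second differences, as in Lemma~\ref{lem:ball}, is classical \citep{whitney,kominek}. Our passage from a ball to the whole domain is a quantitative form of the unfolding argument of \citet*[Secs~2--3]{abk}. No result from these papers is assumed below.

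Section~\ref{sec:theory} states the theorem and derives its consequences for consistency. The theorem is proved in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} comments on its scope.

\section{Theory} \label{sec:theory}

A {\em similarity} is a map $S(x)=\lambda Rx+b$ with $R$ orthogonal, $b\in\bbR^d$ and ratio $\lambda\ge0$. As in the proofs of \citet{arias}, the ratio $0$ is allowed, because constant maps are isotonic. We work in the following setting:
\begin{equation} \label{setting}
\begin{array}{c}
U\subset\bbR^d \text{ is bounded, connected and open, and } \Omega_n=\{x_1,\dots,x_n\}\subset U;\\
\phi_n:\Omega_n\to Q \text{ is weakly isotonic, where } Q\subset\bbR^d \text{ is bounded.}
\end{array}
\end{equation}
Write $\eps_n=\sup_{x\in U}\min_{i\le n}\|x-x_i\|$, and let $\rho(U)$ be the diameter of a largest open ball contained in $U$.

\subsection{Rates of convergence}

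\begin{thm} \label{thm:rate}
There is a constant $C_d$, depending only on $d$, such that in the setting \eqref{setting} some similarity $S_n$ satisfies
\[
\max_{x\in\Omega_n}\|\phi_n(x)-S_n(x)\|\le C_d\,\frac{\diam(U)}{\rho(U)^2}\,\diam(Q)\,\eps_n .
\]
\end{thm}

Isotonic maps are weakly isotonic, so this contains both assertions of \citep[Th~3]{arias}. The first is the bound $C\diam(Q)\eps_n$ with $C$ depending on $(d,U)$. The second applies when $U$ is a union of open balls of radius $h$, and says that $C=C'/\diam(U)$ with $C'$ depending only on $d$, $h/\diam(U)$ and $\rho(U)/\diam(U)$. Here $C'=C_d(\diam(U)/\rho(U))^2$ for every $U$, and $h$ plays no role. If $\diam(Q)>0$, we can make the ratio of $S_n$ positive by perturbing $S_n$ and doubling $C_d$.

\subsection{Consistency}

The first corollary contains \citep[Th~2]{arias}. There, for triple comparisons, convergence is uniform on the union of the balls of a given radius contained in $U$. Here it is uniform on the whole sample.

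\begin{cor}
In the setting \eqref{setting}, if $\{x_n:n\ge1\}$ is dense in $U$, there are similarities $S_n$ such that $\max_{x\in\Omega_n}\|\phi_n(x)-S_n(x)\|\to0$.
\end{cor}

\begin{proof}
The closure $\bar U$ is compact, so $\eps_n\to0$.
\end{proof}

The second is the result for infinite samples, \citep[Th~1]{arias}.

\begin{cor}
Let $\Omega$ be a dense subset of a bounded, connected, open set $U$, and let $\phi:\Omega\to\bbR^d$. Suppose each $c\in U$ is the center of an open ball $V\subset U$ such that $\phi$ is weakly isotonic on $\Omega\cap V$. Then $\phi$ is the restriction of a similarity.
\end{cor}

\begin{proof}
Let $V$ have center $c$ and radius $r$, and let $W$ be the concentric ball of radius $r/4$. Applying \eqref{weak} with a fixed $x\in\Omega\cap W$ and a fixed $z\in\Omega\cap V$ with $\|z-c\|>3r/4$ shows that $\phi$ is bounded on $\Omega\cap W$. Let $T$ be the affine map that agrees with $\phi$ at $d+1$ affinely independent points of $\Omega\cap W$. Given $y\in\Omega\cap W$, apply Theorem~\ref{thm:rate} on $W$ to finite subsets of $\Omega\cap W$ that contain $y$ and these points and have $\eps_n\to0$. Then $S_n\to T$ at the $d+1$ points, hence everywhere. So $T$ is a similarity and $T(y)=\phi(y)$. Overlapping balls $W$ yield the same $T$, and $U$ is connected.
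\end{proof}

\section{More proofs} \label{sec:proofs}

Let $B$ be the closed unit ball of $\bbR^d$ and $e_1,\dots,e_d$ the standard basis. Set $K=400d^2$.

\subsection{Auxiliary results}

In both lemmas, $\omega\ge0$ and $f:B\to\bbR^d$ is a map such that, for all $x,y,z\in B$,
\begin{equation} \label{approx}
\|x-y\|\le\|x-z\| \ \Rightarrow\ \|f(x)-f(y)\|\le\|f(x)-f(z)\|+\omega .
\end{equation}
Thus equal distances from a point are mapped to distances that differ by at most $\omega$. Taking $x=0$ and $z=e_1$ shows that $f$ is bounded.

\begin{lem} \label{lem:midpoint}
If $\|p\|+\|u\|\le1$, then $\|f(p+u)+f(p-u)-2f(p)\|\le48d\omega$.
\end{lem}

\begin{proof}
We may assume that $f(p)=0$. Let $u_1=u,u_2,\dots,u_d$ be orthogonal vectors of equal length, and define
\[
a_i=f(p+u_i),\qquad b_i=f(p-u_i),\qquad v_i=a_i-b_i,\qquad v_0=a_1+b_1 .
\]
We have to bound $\|v_0\|$. Let $s$ be the largest of the norms $\|a_i\|,\|b_i\|$. Then $\|v_0\|\le2s$, so we may assume that $s>4\omega$ and $v_0\ne0$. By \eqref{approx} with $x=p$, all the norms $\|a_i\|,\|b_i\|$ lie in $[s-\omega,s]$. By \eqref{approx} with $x=p+u_i$,
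\[
\|v_i\|\ge\|a_i\|-\omega\ge s-2\omega\ge s/2\ge\|v_0\|/4,\qquad 1\le i\le d .
\]
Hence
\begin{equation} \label{long}
\|v_i\|\,\|v_j\|\ge s\|v_0\|/8,\qquad 0\le i<j\le d .
\end{equation}

Next we bound the inner products. We have $\big|\|a_i\|^2-\|b_i\|^2\big|\le2s\omega$. For $j\ne i$, each of $p\pm u_j$ is equidistant from $p+u_i$ and $p-u_i$. So, for $q\in\{a_j,b_j\}$, the distances $\|q-a_i\|$ and $\|q-b_i\|$ differ by at most $\omega$, and their squares differ by at most $4s\omega$. The identity
\[
2\ip{q}{v_i}=\big(\|q-b_i\|^2-\|q-a_i\|^2\big)+\big(\|a_i\|^2-\|b_i\|^2\big)
\]
then gives $|\ip{q}{v_i}|\le3s\omega$. Together with $\ip{v_0}{v_1}=\|a_1\|^2-\|b_1\|^2$, this shows that
\begin{equation} \label{orth}
|\ip{v_i}{v_j}|\le6s\omega,\qquad 0\le i<j\le d .
\end{equation}

The $d+1$ unit vectors $v_i/\|v_i\|$ are linearly dependent, so their Gram matrix is not strictly diagonally dominant. Therefore $|\ip{v_i}{v_j}|\ge\|v_i\|\|v_j\|/d$ for some $i<j$. By \eqref{long} and \eqref{orth}, $s\|v_0\|/(8d)\le6s\omega$, as required.
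\end{proof}

\begin{lem} \label{lem:ball}
There is a similarity $S$ such that $\|f(x)-S(x)\|\le K\omega$ for all $x\in B$.
\end{lem}

\begin{proof}
We may assume that $f(0)=0$. Let $L$ be the linear map with $Le_i=f(e_i)$ for all $i$, and put $g=f-L$ and $\kappa=48d\omega$. Then $g(0)=g(e_i)=0$, and by Lemma~\ref{lem:midpoint},
\begin{equation} \label{second}
\|g(p+u)+g(p-u)-2g(p)\|\le\kappa\quad\text{whenever }\|p\|+\|u\|\le1 .
\end{equation}

Fix $i$ and let $M=\sup_{0\le t\le1}\|g(te_i)\|<\infty$. For $t\in[0,1]$, take $p=te_i$ and $u=\min(t,1-t)e_i$ in \eqref{second}. Both points $p\pm u$ lie on the segment $[0,e_i]$ and one of them is an endpoint, so $2M\le M+\kappa$, that is, $M\le\kappa$. Taking $p=0$ now gives $\|g(te_i)\|\le2\kappa$ for all $t\in[-1,1]$.

If $x\perp y$ and $x+y\in B$, we may use \eqref{second} with $p=(x+y)/2$ and both choices $u=(x\pm y)/2$. Subtracting gives $\|g(x+y)-g(x)-g(y)\|\le2\kappa$. Adding the coordinates of a point one at a time, we obtain
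\[
\|g(x)\|\le2d\kappa+2(d-1)\kappa\le4d\kappa,\qquad x\in B .
\]

By \eqref{approx}, the values of $\|f\|$ on the unit sphere differ by at most $\omega$. Hence the singular values of $L$ all lie within $\omega/2+4d\kappa$ of some $\lambda\ge0$. Replacing each of them by $\lambda$ gives a linear similarity $S$ with $\|L-S\|\le\omega/2+4d\kappa$ in operator norm. On $B$ we then have $\|f-S\|\le\omega/2+8d\kappa\le K\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

Translate and rescale $U$ so that $\rho(U)=2$ and $B\subset\bar U$. Write $\eps=\eps_n$ and $D=\diam(U)\ge2$, and set
\[
N=(2K+3)^d,\qquad A=10N^2(2K+1).
\]
We prove the bound $64AD\eps\diam(Q)$, which is the theorem with $C_d=256A$. If $AD\eps>1/64$, any constant map with value in $Q$ satisfies this bound. So assume that $AD\eps\le1/64$. In particular, $10N^2\eps\le1$ and $5\eps\le1/4$.

\medskip\noindent{\bf Approximation on the ball.}
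Extend $\phi_n$ to $f:\bar U\to Q$ by giving each point the value of $\phi_n$ at one of its nearest sample points. Passing to nearest sample points changes each distance by at most $2\eps$. Therefore, for all $x,y,z\in\bar U$,
\begin{equation} \label{margin}
\|x-y\|+4\eps<\|x-z\| \ \Rightarrow\ \|f(x)-f(y)\|\le\|f(x)-f(z)\| .
\end{equation}
Since $f$ takes finitely many values, we may define
\[
\omega=\max\big\{\|f(y)-f(y')\|:\ y,y'\in B,\ \|y-y'\|\le5\eps\big\}.
\]
We claim that \eqref{approx} holds for $x,y,z\in B$, and also for $x\in\bar U$ and $y,z\in\frac34B$. Indeed, suppose that $\|x-y\|\le\|x-z\|$, and move $y$ toward $x$ by the distance $\min(5\eps,\|x-y\|)$. In both cases the resulting point $y'$ is in $B$, so $\|f(y)-f(y')\|\le\omega$. Moreover, $\|f(x)-f(y')\|\le\|f(x)-f(z)\|$, either because $y'=x$ or by \eqref{margin}. This proves the claim.

Lemma~\ref{lem:ball} now provides a similarity $S$, of ratio $\lambda$ say, such that
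\begin{equation} \label{onball}
\|f(x)-S(x)\|\le K\omega,\qquad x\in B .
\end{equation}

\medskip\noindent{\bf The oscillation.}
We show that
\begin{equation} \label{osc}
\omega\le10N^2\lambda\eps .
\end{equation}
Let $z_{-1},z_0\in B$ be a pair attaining $\omega$. On a ray from $z_0$ that contains the origin, place $z_1,\dots,z_N$ in this order, with $\|z_k-z_{k-1}\|=5(k+1)\eps$. They are within $10N^2\eps\le1$ of $z_0$, and so they lie in $B$. For $0\le j<k\le N$,
\[
\|z_j-z_k\|\ge5(j+2)\eps>\|z_j-z_{j-1}\|+4\eps ,
\]
so \eqref{margin} gives $\|f(z_j)-f(z_k)\|\ge\|f(z_j)-f(z_{j-1})\|$. By induction, using the case $k=j+1$, the right-hand side is at least $\omega$. Thus $f(z_0),\dots,f(z_N)$ are at mutual distances at least $\omega$.

If \eqref{osc} failed, then by \eqref{onball} these points would all be within $(K+1)\omega$ of $S(z_0)$. A ball of radius $(K+3/2)\omega$ would then contain $N+1$ disjoint open balls of radius $\omega/2>0$. Comparing volumes gives $N+1\le(2K+3)^d=N$, a contradiction.

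\medskip\noindent{\bf The degenerate case.}
Suppose that $\lambda=0$. By \eqref{osc} and \eqref{onball}, $f$ equals a constant $q$ on $B$. Take any $x\in\bar U$ with $f(x)=q$, and choose $z\in B$ with $\|x-z\|\ge1$. By \eqref{margin}, $f(y)=q$ for every $y\in\bar U$ within $1/2$ of $x$. So $\{f=q\}$ is open and closed in the connected set $\bar U$. Hence $f$ is constant, and we are done.

\medskip\noindent{\bf Extension to the domain.}
Now suppose that $\lambda>0$, and let $\psi=S^{-1}\circ f$. We show that
\begin{equation} \label{global}
\|\psi(x)-x\|\le8AD^2\eps,\qquad x\in\bar U .
\end{equation}
On $B$ we already have $\|\psi(x)-x\|\le K\omega/\lambda\le A\eps$, by \eqref{onball} and \eqref{osc}. If $d=1$, then $U$ is an interval, so $\bar U=B$ and \eqref{global} follows.

Let $d\ge2$. Fix $x\in\bar U$, put $y=\psi(x)$ and $w=y-x$, and assume that $w\ne0$. We construct a hyperplane through $x$ that meets $\frac12B$ and is transverse to $w$. Let $e=w/\|w\|$, choose a unit vector $e'\perp e$ with $\ip{x}{e'}\ge0$, and set
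\[
p=-e'/2,\qquad \alpha=\ip{x-p}{e},\qquad \beta=\ip{x-p}{e'},\qquad u=\frac{\beta e-\alpha e'}{\sqrt{\alpha^2+\beta^2}} .
\]
The unit vector $u$ is orthogonal to $x-p$. Since $\beta\ge1/2$ and $\sqrt{\alpha^2+\beta^2}\le\|x-p\|\le D$, it satisfies $\ip{w}{u}\ge\|w\|/(2D)$.

The points $a=p-u/4$ and $b=p+u/4$ lie in $\frac34B$ and are equidistant from $x$, so \eqref{approx} gives $\|y-\psi(a)\|\le\|y-\psi(b)\|+\omega/\lambda$. By \eqref{onball} and \eqref{osc}, it follows that
\[
\|y-a\|-\|y-b\|\le(2K+1)\omega/\lambda\le A\eps .
\]
Both distances on the left are at most $D+\|w\|$. Hence
\[
\frac{\|w\|}{2D}\le\ip{w}{u}=\ip{y-p}{u}=\|y-a\|^2-\|y-b\|^2\le2A\eps\,(D+\|w\|).
\]
As $AD\eps\le1/64$, this gives $\|w\|\le4AD^2\eps+\|w\|/16$, and \eqref{global} follows.

\medskip\noindent{\bf Conclusion.}
The bound in \eqref{global} is at most $D/8$. Taking $x,x'\in\bar U$ at distance $D$, we get
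\[
\diam(Q)\ge\|f(x)-f(x')\|=\lambda\|\psi(x)-\psi(x')\|\ge\lambda D/2 .
\]
Therefore, for every $x\in\Omega_n$,
\[
\|\phi_n(x)-S(x)\|=\lambda\|\psi(x)-x\|\le8A\lambda D^2\eps\le16AD\eps\diam(Q).
\]
This proves the theorem. \qed

\section{Discussion} \label{sec:discussion}

For $d\ge2$, the connectedness of $U$ was used only in the case $\lambda=0$. That case cannot arise if $\phi_n$ is injective, since $f(e_1)\ne f(-e_1)$ when $\eps<1$. For injective $\phi_n$ and $d\ge2$, we may therefore run the proof with $\Omega_n\cup B$ in place of $\bar U$, and the sample only needs to be $\eps$-dense in one ball. \citet[Sec~3]{abk} anticipated a uniform rate in this kind of setting.

In dimension one, the order of the bound cannot be improved. Take $U=(0,n+1)$ with $n\ge3$, $x_k=k$ and $\phi_n(k)=k+(-1)^k/4$. This map changes distances by at most $1/2$, so it is isotonic. With $Q=\phi_n(\Omega_n)$, the bound in Theorem~\ref{thm:rate} is at most $C_1$. The second differences of $\phi_n$ equal $\pm1$, so no affine map approximates it with error less than $1/4$. \citet{ellenberg} gave examples with error $\eps^{1+o(1)}$.

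We have not revisited the local and landmark designs treated by \citet{arias}. Two further questions remain:
\begin{itemize}
\item Is the rate $\eps_n$ optimal when $d\ge2$, and how much faster is the convergence for random samples?
\item Our constant $C_d$ is of size $d^{O(d)}$, only because of the volume argument for \eqref{osc}. Can it be made polynomial in $d$?
\end{itemize}

\begin{thebibliography}{}

\bibitem[Alestalo et~al.(2001)]{alestalo}
Alestalo, P., D.~Trotsenko, and J.~V\"ais\"al\"a (2001).
Isometric approximation.
{\em Israel Journal of Mathematics} 125, 61--82.

\bibitem[Arias-Castro(2017)]{arias}
Arias-Castro, E. (2017).
Some theory for ordinal embedding.
{\em Bernoulli} 23(3), 1663--1693. arXiv:1501.02861.

\bibitem[Arias-Castro et~al.(2023)Arias-Castro, Berenfeld, and Kane]{abk}
Arias-Castro, E., C.~Berenfeld, and D.~Kane (2023).
Theoretical foundations of ordinal multidimensional scaling, including internal and external unfolding.
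arXiv:2310.00211.

\bibitem[Coda and Arias-Castro(2026)]{coda}
Coda, E. and E.~Arias-Castro (2026).
Theoretical foundations of ordinal spherical multidimensional scaling.
arXiv:2609.07852.

\bibitem[Ellenberg and Jain(2019)]{ellenberg}
Ellenberg, J.~S. and L.~Jain (2019).
Convergence rates for ordinal embedding.
arXiv:1904.12994.

\bibitem[Kleindessner and von Luxburg(2014)]{klein}
Kleindessner, M. and U.~von Luxburg (2014).
Uniqueness of ordinal embedding.
In {\em Proceedings of the 27th Conference on Learning Theory}, pp.~40--67.

\bibitem[Kominek(1989)]{kominek}
Kominek, Z. (1989).
On a local stability of the Jensen functional equation.
{\em Demonstratio Mathematica} 22(2), 499--507.

\bibitem[Shepard(1966)]{shepard}
Shepard, R.~N. (1966).
Metric structures in ordinal data.
{\em Journal of Mathematical Psychology} 3(2), 287--315.

\bibitem[Vestfrid(2003)]{vestfrid}
Vestfrid, I.~A. (2003).
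Linear approximation of approximately linear functions.
{\em Aequationes Mathematicae} 66, 37--77.

\bibitem[Whitney(1957)]{whitney}
Whitney, H. (1957).
On functions with bounded $n$th differences.
{\em Journal de Math\'ematiques Pures et Appliqu\'ees} 36, 67--95.

\end{thebibliography}

\end{document}
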